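\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\widehat{T}}

\begin{document}
\title[Boundedness and one-parameter groups]{Boundedness for subvarieties of small codimension with a one-parameter group of symmetries}
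\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Smooth $n$-folds in $\PP^{2n}$ which are not of general type are conjectured to have bounded degree. We prove this, for every $n$, for those which are invariant under an additive group of projective transformations. For a multiplicative group we bound the degree in terms of $n$ and the degree of the orbits. We also show that a smooth $n$-fold in $\PP^{2n}$ with infinitely many projective automorphisms is rationally connected. All three statements fail in $\PP^{2n+1}$. The main tools are a dimension count for the fixed loci and a Barth type theorem for singular varieties. As an application, very ample vector bundles with few sections are simple unless the base is a projective space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X\subset\PP^N$ be a smooth nondegenerate complex projective variety of dimension $n$ and degree $d$. Ellingsrud and Peskine \cite{EP} proved that smooth surfaces in $\PP^4$ which are not of general type have bounded degree. This settled a conjecture of Hartshorne and Lichtenbaum on rational surfaces. The same boundedness is conjectured whenever $N\leq 2n$ (see \cite{AT}). It was established by Braun, Ottaviani, Schneider and Schreyer \cite{BOSS} for threefolds in $\PP^5$, and by Schneider \cite{Sch} for $N\leq 2n-2$, where $X$ has Picard number one. See also \cite{FO, BCD} for other ambient varieties.

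For $N=2n-1$ and $N=2n$ the canonical class need not be proportional to the hyperplane class, and the results in the literature concern special classes of varieties. Ionescu and Toma \cite{IT} treated several special families. The numerically subcanonical case is in \cite[Remark 4.4]{BCD}. For threefolds in $\PP^6$ which lie on no fourfold of small degree, Sabatino \cite{Sab} proved boundedness when a hyperplane section is ruled, and Aprodu and Toma \cite{AT} did so when $X$ is rationally connected and a general hyperplane section $S$ has $K_S^2\leq9$.

In this paper we consider, in all dimensions, the varieties for which the group
$$\Lin(X):=\{g\in\PGL_{N+1}: g(X)=X\}$$
is infinite. They are uniruled, so the conjecture predicts that their degree is bounded if $N\leq2n$. For hypersurfaces this is the theorem of Matsumura and Monsky \cite{MM}. To see why $2n$ is the relevant threshold, let $n\geq2$, take a smooth hypersurface $Y\subset\PP^n$ of degree $a\geq2$, and form the Segre product
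\begin{equation}\label{example}
\PP^1\times Y\subset\PP^{2n+1}.
\end{equation}
It has degree $na$, it is invariant under $\PGL_2$, and it is not rationally connected if $a>n$. A torus in $\PGL_2$ fixes two copies of $Y$, and each of them needs its own weight space of dimension $n+1$. One may therefore expect that $\PP^{2n}$ has too little room for the fixed loci of a variety of large degree. Our main result confirms this.

\begin{theorem}\label{main}
Let $X\subset\PP^N$ be a smooth nondegenerate variety of dimension $n\geq1$ and degree $d$, with $N\leq2n$. Put $C_n=2^{n^2(n+3)2^n}$.
\begin{enumerate}
\item If $\Lin(X)$ contains a subgroup isomorphic to $\Ga$, then $d\leq C_n^{2n}$.
\item If $\Lin(X)$ contains a subgroup isomorphic to $\Gm$ whose general orbit closure in $X$ has degree $w$, then $d\leq C_n^{w}$.
\end{enumerate}
\end{theorem}

A connected linear algebraic group which does not contain $\Ga$ is a torus. Hence the conjecture holds for all $X$ such that the identity component of $\Lin(X)$ is not a torus, the trivial group being counted as a torus. Nothing is assumed about the Picard group of $X$, its hyperplane sections or the varieties containing it. We do not prove the conjecture in general, and we have not been able to remove the dependence on $w$ in (2). No attempt is made to optimize $C_n$.

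Our second result holds for all one-parameter groups, whatever their weights.

\begin{theorem}\label{rc}
Let $X\subset\PP^N$ be a smooth nondegenerate variety of dimension $n$, with $N\leq2n$. If $\Lin(X)$ is infinite, then $X$ is rationally connected.
\end{theorem}

By \eqref{example}, the bound $N\leq 2n$ is optimal in both theorems for every $n\geq2$.

The proofs run as follows. Let $G\subset\Lin(X)$ be a one-parameter group. We use an almost holomorphic fibration $X\dashrightarrow B$ with $G$-invariant fibres: the quotient by chains of orbits for Theorem \ref{main}, and the maximal rationally connected fibration for Theorem \ref{rc}. The fixed points of $G$ lie in certain linear spaces. Since distinct fibres are disjoint, B\'ezout's theorem forces these spaces to be large as soon as $\dim B>0$, and adding up their dimensions gives $N\geq2n-1$ (Proposition \ref{count}). So for $N\leq 2n$ nearly all of our estimates are equalities. We deduce that $B$ is a point, or $B$ is a rational curve, or $X$ is a scroll over a projective space (Theorem \ref{scroll}). The degree is then bounded separately in each case.

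\subsection*{Applications}
For linearly normal varieties the theorems restrict the abstract automorphism group.

\begin{corollary}[Corollary \ref{cor-aut}]
Let $X\subset\PP^N$ be as in Theorem \ref{main} and linearly normal. If $d>C_n^{2n}$, then every connected linear algebraic group acting faithfully on $X$ is a torus. If $X$ is not rationally connected, then every such group is trivial.
\end{corollary}

Applying the structure theorem to projective bundles, we get a criterion for a vector bundle to be simple.

\begin{corollary}[Corollary \ref{cor-simple}]
Let $\mathcal{E}$ be a very ample vector bundle of rank $s\geq2$ on a smooth projective variety $B$ of dimension $b\geq1$. If $h^0(\mathcal{E})\leq 2b+2s-1$ and $B\not\cong\PP^b$, then every endomorphism of $\mathcal{E}$ is a scalar.
\end{corollary}

\subsection*{Organization of the paper}
Section \ref{S2} collects the facts on subvarieties of small codimension that we need. In Section \ref{S3} we construct invariant fibrations and bound the degree of their fibres. The dimension count is carried out in Section \ref{S4}, where Theorem \ref{rc} is proved. Section \ref{S5} treats bases of dimension at least two and completes the proof of Theorem \ref{main}. The applications are in Section \ref{S6}.

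\subsection*{Notation}
We work over $\mathbb{C}$. Varieties are irreducible and reduced, and $\dim\emptyset=-1$. For a vector space or vector bundle $V$, the space $\PP(V)$ parametrizes lines in $V$, and we identify a point with the corresponding line. The hyperplane class and its restrictions are denoted by $H$. If $Z\subset\PP(V)$ is smooth, $\T_zZ\subset V$ is the tangent space to the affine cone over $Z$ along the line $z$. These spaces form a subbundle $\T Z\subset V\otimes\OO_Z$. Numerical equivalence is written $\equiv$.

\section{Subvarieties of small codimension}\label{S2}
For a smooth projective variety $Z\subset\PP(V)$ we put $A_Z=K_Z+(\dim Z+1)H$.

\begin{lemma}\label{gg}
The sheaves $\OO_Z(A_Z)$ and $T_Z(A_Z+H)$ are globally generated.
\end{lemma}
\begin{proof}
The bundle $(\T Z)^*$ is globally generated. By the exact sequence
$$0\rightarrow\OO_Z(-H)\rightarrow\T Z\rightarrow T_Z(-H)\rightarrow0,$$
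its determinant is $\OO_Z(A_Z)$. Hence $\T Z(A_Z)\cong\wedge^{\dim Z}(\T Z)^*$ is globally generated. So are its quotient $T_Z(A_Z-H)$ and the twist of the latter by $2H$.
\end{proof}

The next bound combines the self-intersection formula with the positivity of Chern classes, in the manner of \cite{Sch}.

\begin{proposition}\label{pencil}
Let $X\subset\PP^{2n}$ be a smooth variety of dimension $n$ and degree $d$. If $X$ has a morphism onto $\PP^1$ whose general fibre has degree $\kappa$, then $d\leq(2\kappa+1)^n$.
\end{proposition}
\begin{proof}
Let $C$ be a general curve section of $X$ and $g$ its genus. A general pencil of hyperplanes separates the points of a given reduced fibre of $C\rightarrow\PP^1$. Thus $C$ is birational to a curve of bidegree $(\kappa,d)$ in $\PP^1\times\PP^1$, and $g\leq(\kappa-1)(d-1)$. It follows that
$$A_XH^{n-1}=2g-2+2d\leq2\kappa d.$$
The Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz} give $A_X^iH^{n-i}\leq(2\kappa)^id$ for $0\leq i\leq n$.

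Let $\mathcal{N}$ be the normal bundle of $X$ in $\PP^{2n}$. Then $\mathcal{N}(-H)$ is globally generated with first Chern class $A_X$, so $c_i(\mathcal{N}(-H))H^{n-i}\leq A_X^iH^{n-i}$ by \cite[Corollary 2.6]{DPS}. The self-intersection formula yields
$$d^2=c_n(\mathcal{N})=\sum_{i=0}^nc_i(\mathcal{N}(-H))H^{n-i}\leq d\sum_{i=0}^n(2\kappa)^i\leq d(2\kappa+1)^n.$$
\end{proof}

The fixed loci of $\Ga$ may be singular, so the following two results are stated without any smoothness assumption. The proof of the first one adapts Hartshorne's proof of Barth's theorem \cite{Har}.

\begin{proposition}\label{barth}
Let $\Phi\subset\PP^m$ be a projective variety of dimension $s$ with $m\leq2s-2$. Then every Cartier divisor $D$ on $\Phi$ is numerically equivalent to a rational multiple of $H$.
\end{proposition}
\begin{proof}
Let $\delta:\PP^m\rightarrow\PP^m\times\PP^m$ be the diagonal. We have the refined Gysin map
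$$\delta^!:A_i(\Phi\times\Phi)\rightarrow A_{i-m}(\Phi).$$
It commutes with push forward and with Chern classes \cite[Theorem 6.2 and Proposition 6.3]{Ful}. Let $D_1$ and $D_2$ be the pull backs of $c_1(\OO_\Phi(D))$ by the two projections. Both restrict to $D$ on the diagonal, so
$$\delta^!\big(D_1D_2\cap[\Phi\times\Phi]\big)=D^2\cap\delta^![\Phi\times\Phi]=\delta^!\big(D_1^2\cap[\Phi\times\Phi]\big).$$
These classes have dimension $2s-2-m\geq0$. Computing their degrees in $\PP^m$ by B\'ezout's theorem, we find
$$(DH^{s-1})^2=(D^2H^{s-2})(H^s).$$
Hence $D'=(H^s)D-(DH^{s-1})H$ satisfies $D'H^{s-1}=D'^2H^{s-2}=0$. By the Hodge index theorem for integral projective schemes \cite[Theorem 9.6.3]{Kle}, these two equalities imply $D'\equiv0$.
\end{proof}

\begin{proposition}\label{fh}
Let $\Phi\subset\PP^m$ be a projective variety of dimension $s$ with $m\leq2s-1$. If $\Phi$ has a morphism onto a smooth projective curve $C$, then $C\cong\PP^1$.
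\end{proposition}
\begin{proof}
By a theorem of Fulton and Hansen (\cite{FH}, \cite[Section 3.4]{Laz}), $\Phi$ has no nontrivial finite \'etale cover. So $\Phi\rightarrow C$ factors through every connected finite \'etale cover of $C$. The degree of such a cover must then divide the degree in $\PP^m$ of a general fibre of $\Phi\rightarrow C$. A curve of positive genus has connected \'etale covers of arbitrarily large degree, so $C$ is rational.
\end{proof}

\section{Invariant fibrations and chains of orbits}\label{S3}
In Sections \ref{S3}, \ref{S4} and \ref{S5}, $X\subset\PP(V)=\PP^N$ is a smooth nondegenerate variety of dimension $n$ and degree $d$ with $N\leq2n$, and $G\subset\Lin(X)$ is a subgroup isomorphic to $\Ga$ or $\Gm$. Since $X$ is irreducible and nondegenerate, $G$ acts nontrivially on it. The general orbit closure is thus a rational curve, whose degree we denote by $w$.

\subsection{Invariant fibrations}
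\begin{definition}
A \emph{$G$-fibration} of $X$ is a smooth proper surjective morphism $\pi:X^0\rightarrow B$ from a dense open subset of $X$ to a smooth variety, whose fibres are connected and $G$-invariant. We write $b=\dim B$ and $f=n-b$. Note that $f\geq1$.
\end{definition}

\begin{remark}\label{invariance}
It is enough to check that the fibres over a Zariski dense subset of $B$ are invariant, or that a general orbit lies in a fibre. Indeed, $\pi(gx)=\pi(x)$ then holds on a dense subset of $G\times X$, hence wherever both sides are defined. As the fibres are closed in $X$, each of them contains the orbits of all its points.
\end{remark}

We recall the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori \cite{Cam, KMM}.

\begin{theorem}\label{quotient}
Consider a family of connected $1$-cycles covering $X$, parametrized by a projective variety. There is a proper surjective morphism $\pi:X^0\rightarrow B$ with connected fibres, defined on a dense open subset of $X$, with the following properties. Every member of the family which meets a fibre is contained in it, and two general points of a general fibre are joined by a connected chain of at most $2^n$ members.
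\end{theorem}
\begin{proof}
See \cite[Theorem IV.4.16]{Kol}.
\end{proof}

\begin{theorem}\label{mrc}
If $X$ is not rationally connected, then it has a $G$-fibration whose base has positive dimension and is not uniruled.
\end{theorem}
\begin{proof}
Take the maximal rationally connected fibration \cite[Section IV.5]{Kol} and shrink its base. A very general fibre contains every rational curve which meets it, so Remark \ref{invariance} applies. The base is not uniruled by \cite[Corollary 1.4]{GHS}.
\end{proof}

\subsection{The degree of the fibres}
The curves in a chain may be very special. We control them by differentiating sections, following an idea of Nadel \cite{Nad}.

\begin{lemma}\label{chain}
Let $Z\subset\PP(V)$ be a smooth projective variety of dimension $f\geq1$, and put $L=A_Z+H$. Assume that two general points of $Z$ lie on a connected curve in $Z$ of $L$-degree at most $\delta$, where $\delta$ is an integer. Then $\deg Z\leq2^{f\delta}$.
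\end{lemma}
\begin{proof}
Let $s\in H^0(Z,kL)$ be nonzero, let $C\subset Z$ be an irreducible curve, and let $\mu$ be the minimum of $\ord_qs$ over $q\in C$. The $\mu$-jet of $s$ along $C$ is a nonzero section $\tau$ of $(\Sym^\mu\Omega^1_Z)(kL)|_C$. Its local coefficients are derivatives of $s$ of order $\mu$, so they vanish at a point $p\in C$ to order at least $\ord_ps-\mu$. By Lemma \ref{gg}, $\Sym^\mu(T_Z(L))$ is globally generated. Contracting $\tau$ with a suitable section of this bundle gives a nonzero section of $\OO_C((k+\mu)L)$. On the normalization of $C$ we obtain
$$\ord_ps-\mu\leq(k+\mu)(L\cdot C).$$
Therefore, for all $p,q\in C$,
\begin{equation}\label{step}
k+\ord_ps\leq(1+L\cdot C)(k+\mu)\leq2^{L\cdot C}(k+\ord_qs).
\end{equation}

Fix a general point $x\in Z$. Given $s$, choose a general point $y$ with $s(y)\neq0$, and apply \eqref{step} along a chain of distinct irreducible curves from $x$ to $y$. This gives $\ord_xs<2^\delta k$ for every nonzero $s$. Hence $h^0(kL)\leq\binom{2^\delta k+f}{f}$ for all $k\geq1$. Since $L$ is ample and $L-H$ is nef, we conclude that $H^f\leq L^f\leq2^{f\delta}$.
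\end{proof}

\begin{proposition}\label{fibre}
There is a $G$-fibration of $X$ whose fibres have degree at most $2^{n(n+2)2^nw}$.
\end{proposition}
\begin{proof}
Take the closure in the Chow variety of the family of general orbit closures. Its members are connected. Apply Theorem \ref{quotient} and shrink $B$. By Remark \ref{invariance} we get a $G$-fibration.

A general member $C$ belongs to a covering family of rational curves, so $K_X\cdot C\leq0$. For a fibre $F$ we have $K_F=K_X|_F$. Thus every member contained in $F$ has degree at most $(n+2)w$ with respect to the ample divisor $A_F+H=(K_X+(f+2)H)|_F$. Now use Lemma \ref{chain} with $\delta=2^n(n+2)w$.
\end{proof}

\section{Fixed loci}\label{S4}
We lift $G$ to $V$ and define subspaces $K_0,\dots,K_r$ of $V$, with $r\geq1$, as follows.
\begin{itemize}
\item If $G\cong\Gm$, they are the weight spaces, in increasing order of the weights.
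\item If $G=\{\exp(te)\}\cong\Ga$, where $e^r\neq0$ and $e^{r+1}=0$, then $K_j=\ker e\cap\im e^j$.
\end{itemize}
In the second case $K_0\supset\cdots\supset K_r$ and $\dim K_j=\rank e^j-\rank e^{j+1}$. So in both cases
\begin{equation}\label{sum}
\sum_{j=0}^r\dim K_j=N+1.
\end{equation}

For tori, the next lemma is a familiar consequence of equivariant localization. We give a direct proof which covers both groups.

\begin{lemma}\label{lower}
Let $Z\subset\PP(V)$ be a $G$-invariant projective variety and put $Z_j=Z\cap\PP(K_j)$. Then
$$\sum_{j=0}^r(\dim Z_j+1)\geq\dim Z+1.$$
\end{lemma}
\begin{proof}
Let $p_j:V\rightarrow K_j$ be the projection to the weight space if $G\cong\Gm$, and $e^j$ followed by any linear retraction onto $K_j$ if $G\cong\Ga$. For each nonzero $x\in V$ there is an index $j$ such that $p_j(x)\neq0$ and $[p_j(x)]$ lies in the closure of the orbit of $[x]$. Namely, take the smallest $j$ with $p_j(x)\neq0$ in the first case, and the largest $j$ with $e^jx\neq0$ in the second.

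Choose $\dim Z_j+1$ linear forms on $K_j$ without common zero on $Z_j$, and compose them with $p_j$. The linear forms on $V$ obtained in this way for all $j$ have no common zero on $Z$. So there are at least $\dim Z+1$ of them.
\end{proof}

Now fix a $G$-fibration $\pi:X^0\rightarrow B$ with $b\geq1$. Let $F$ be a general fibre, and set
$$f_j=\dim\big(F\cap\PP(K_j)\big),\qquad J=\{j: f_j\geq0\},\qquad k=|J|.$$
Since $X$ is nondegenerate, the limits of a general orbit show that $0,r\in J$. In particular $k\geq2$. If $G\cong\Ga$, then $J=\{0,\dots,r\}$.

For each $j\in J$ choose an irreducible component $\Phi_j$ of $X\cap\PP(K_j)$ which dominates $B$ and has dimension $f_j+b$. As $\pi$ is proper, $\Phi_j$ meets every fibre. We also choose a prime divisor on $B$ and let $D\subset X$ be the closure of its preimage. Then $D$ is an effective Cartier divisor which is disjoint from $F$. It meets each $\Phi_j$ and contains none of them. Finally we put
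$$\varepsilon_j=\dim K_j-(2f_j+b+1)\quad(j\in J),$$
$$\sigma=\sum_{j\in J}(f_j+1)-(f+1),\qquad\eta=\sum_{j\notin J}\dim K_j.$$

\begin{proposition}\label{count}
The integers $\varepsilon_j$, $\sigma$ and $\eta$ are nonnegative, and
\begin{equation}\label{slack}
2\sigma+(k-2)(b-1)+\sum_{j\in J}\varepsilon_j+\eta=N+1-2n\leq1.
\end{equation}
Moreover, $\varepsilon_j\geq b-1$ whenever $f_j\geq1$.
\end{proposition}
\begin{proof}
Lemma \ref{lower} applied to $F$ gives $\sigma\geq0$. The closed subsets $F\cap\Phi_j$ and $D\cap\Phi_j$ of $\PP(K_j)$ are nonempty and disjoint, of dimensions $f_j$ and $f_j+b-1$. Hence $2f_j+b-1<\dim\PP(K_j)$, that is, $\varepsilon_j\geq0$. By \eqref{sum},
$$N+1=2(f+1+\sigma)+k(b-1)+\sum_{j\in J}\varepsilon_j+\eta.$$
Since $2(f+1)+2(b-1)=2n$, this is \eqref{slack}.

Suppose that $f_j\geq1$. Then $D|_{\Phi_j}$ is a nonzero effective Cartier divisor which misses a complete curve in $F\cap\Phi_j$. It cannot be numerically proportional to $H$. Proposition \ref{barth} gives $\dim\PP(K_j)\geq2(f_j+b)-1$, which is the last assertion.
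\end{proof}

In particular $\sigma=0$, and at most one $\varepsilon_j$ is nonzero.

\begin{corollary}\label{base}
Let $j\in J$ satisfy $\varepsilon_j=0$.
\begin{enumerate}
\item If $b=1$, then $B$ is rational and $\pi$ extends to a morphism $X\rightarrow\PP^1$.
\item If $b\geq2$, then $f_j=0$ and $\Phi_j=\PP(K_j)\cong\PP^b$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $C$ be the smooth completion of $B$ and $\Gamma\subset X\times C$ the closure of the graph of $\pi$. By properness, $\Gamma$ coincides with the graph over $B$. A positive dimensional fibre of $\Gamma\rightarrow X$ would therefore give a point lying on all fibres of $\pi$, which is absurd. So $\Gamma\rightarrow X$ is finite and birational, hence an isomorphism. Now $\Phi_j$ maps onto $C$, has dimension $f_j+1$, and lies in $\PP(K_j)=\PP^{2f_j+1}$. Thus $C\cong\PP^1$ by Proposition \ref{fh}.

(2) The last assertion of Proposition \ref{count} gives $f_j=0$. Then both $\Phi_j$ and $\PP(K_j)$ have dimension $b$.
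\end{proof}

\begin{proof}[Proof of Theorem \ref{rc}]
The linear algebraic group $\Lin(X)$ has positive dimension, so it contains a subgroup $G$ isomorphic to $\Ga$ or $\Gm$. Suppose that $X$ is not rationally connected, and take the $G$-fibration of Theorem \ref{mrc}. Since $k\geq2$, some $\varepsilon_j$ vanishes. By Corollary \ref{base}, $B$ is a rational curve or is dominated by $\PP^b$. In either case $B$ is uniruled, a contradiction.
\end{proof}

\section{Boundedness of the degree}\label{S5}
The main work of this section is the following structure theorem, in which the weights of $G$ play no role.

\begin{theorem}\label{scroll}
Assume that $X$ has a $G$-fibration $\pi$ with $b\geq2$. Then there is a subbundle $\mathcal{U}\subset V\otimes\OO_{\PP^b}$ of rank $f+1$ such that $\PP(\mathcal{U})\rightarrow\PP(V)$ is an isomorphism onto $X$, and the general fibres of $\pi$ are fibres of $\PP(\mathcal{U})\rightarrow\PP^b$. Moreover, $d\leq(n2^n)^n$.
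\end{theorem}

We keep the notation of Section \ref{S4} and assume $b\geq2$ until this theorem is proved.

\subsection{Linearity of the fibres}
If $G\cong\Gm$, then $\varepsilon_0=0$ or $\varepsilon_r=0$. After inverting the parameter we may assume $\varepsilon_0=0$. We put $K=K_0$ and let $p:V\rightarrow K$ be the projection. If $G\cong\Ga$, choose $j$ with $\varepsilon_j=0$. Since $K_r\subset K_j$, Corollary \ref{base} gives $f_r=0$ and $\dim K_r\leq b+1$, so $\varepsilon_r=0$. We put $K=K_r$ and $p=e^r$.

In both cases $p:V\rightarrow K$ is surjective, and $\Lambda:=\PP(K)\cong\PP^b$ is contained in $X$, dominates $B$, and meets $F$ in a finite set. If $p(x)\neq0$, then $[p(x)]$ lies in the closure of the orbit of $[x]$. Hence $p$ maps the irreducible set $F\setminus\PP(\ker p)$ to a single point
$$\varphi=\varphi(F)\in F\cap\Lambda.$$

\begin{lemma}\label{linear}
The general fibre $F$ is a linear space.
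\end{lemma}
\begin{proof}
By \eqref{slack}, either $k=2$ and $\eta\leq1$, or $k=3$ and $\eta=0$.

\emph{Case 1: $k=2$ and $\eta=0$.} Here $r=1$, so every nontrivial orbit closure is a line. A general point of $F$ is therefore joined to $\varphi$ by a line in $F$. Thus $F$ is a cone with vertex $\varphi$. Being smooth, it is linear.

\emph{Case 2: $k=2$ and $\eta=1$.} We show that this does not occur. We have $G\cong\Gm$, $r=2$, $J=\{0,2\}$, $\dim K_1=1$ and $\varepsilon_0=\varepsilon_2=0$. Corollary \ref{base} and $\sigma=0$ give $f=1$. So $\Lambda_0=\PP(K_0)$ and $\Lambda_2=\PP(K_2)$ are disjoint divisors in $X$. Write a general point of $X$ as $[x_0+x_1+x_2]$ with $0\neq x_j\in K_j$. Its orbit approaches $[x_0]$ in the direction $x_1$, and $[x_0]$ is a general point of $\Lambda_0$. It follows that $\T X|_{\Lambda_0}=(K_0\oplus K_1)\otimes\OO_{\Lambda_0}$, so the normal bundle of $\Lambda_0$ in $X$ is $\OO(1)$. The same holds for $\Lambda_2$. Then
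$$\Lambda_0^2H^{n-2}=\Lambda_2^2H^{n-2}=1,\qquad\Lambda_0\Lambda_2H^{n-2}=0,$$
which contradicts the Hodge index theorem.

In the remaining cases $k=3$. Then \eqref{slack} forces $b=2$, $r=2$ and $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$. Hence all $f_j$ vanish, $f=2$, and each $\Lambda_j=\PP(K_j)$ is a plane in $X$ which is generically finite over $B$. By generic smoothness,
\begin{equation}\label{transversal}
\T_yF\cap K_j=y\qquad\text{for all }y\in F\cap\Lambda_j.
\end{equation}

\emph{Case 3: $k=3$ and $G\cong\Ga$.} All $K_j$ are equal to $\ker e$. On the linear span of $F$ we can write $e^2x=\lambda(x)u$, where $u$ spans $\varphi$ and $\lambda$ is a nonzero linear form. Let $y\in F\cap\Lambda$. The three dimensional space $\T_yF$ is stable under $e$, and by \eqref{transversal} it is a single Jordan block. So $e^2(\T_yF)=y$. This shows that $F\cap\Lambda=\{\varphi\}$, and that the hyperplane section $Z=\{\lambda=0\}$ of $F$ is smooth at $\varphi$.

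Each irreducible component of $Z$ is a $G$-invariant curve. Its general point $[x]$ satisfies $ex\neq0$ and $e^2x=0$, so the component is a line through $[ex]\in F\cap\Lambda$. All components thus pass through the smooth point $\varphi$ of $Z$. Hence $Z$ is a line with multiplicity one, and $\deg F=1$.

\emph{Case 4: $k=3$ and $G\cong\Gm$.} The projections to $K_0$ and $K_2$ map $F$ to single points $\varphi_0=\varphi$ and $\varphi_2$. As in Case 2, the component $x_1$ of a general point of $F$ lies in $M=\T_{\varphi_0}F\cap K_1$, and $\dim M\leq2$. Thus
$$F\subset\PP(\varphi_0\oplus M\oplus\varphi_2).$$
Suppose that $F$ is not a plane. Then $\dim M=2$, and $F$ is a smooth surface in $\PP^3$ with infinitely many projective automorphisms, hence a quadric \cite{MM}. By \eqref{transversal}, $F\cap\Lambda_1=F\cap\PP(M)$ consists of two distinct points. At each of these points $y$, the space $\T_yF$ is $G$-invariant and does not contain $M$. So $\T_yF=\varphi_0\oplus y\oplus\varphi_2$ and
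$$\T_yX=\varphi_0\oplus K_1\oplus\varphi_2.$$
The lowest weight summand of $\T X|_{\Lambda_1}$ is therefore a line subbundle of $K_0\otimes\OO_{\Lambda_1}$. It defines a morphism $\Lambda_1\rightarrow\Lambda_0$ which sends a general point $y$ to $\varphi(F)$, where $F$ is the fibre through $y$. This morphism has degree two. But the degree of a surjective morphism $\PP^2\rightarrow\PP^2$ is a square, a contradiction.
\end{proof}

\subsection{Scrolls over projective spaces}
\begin{proof}[Proof of Theorem \ref{scroll}]
By Lemma \ref{linear} the fibres of $\pi$ are linear. Let $\overline{B}$ be the closure of this family in the Grassmannian. Every $F'\in\overline{B}$ lies in $X$ and meets $\Lambda$. The divisor $D$ has degree zero on the lines of a general fibre, hence on the lines of $F'$. It has positive degree on the lines of $\Lambda$, because $D|_\Lambda$ is effective and nonzero. So $F'\cap\Lambda$ is a single point, and we get a birational morphism $\overline{B}\rightarrow\Lambda$.

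The members of $\overline{B}$ through a point $y\in\Lambda$ correspond to complements of $K/y$ in $\T_yX/y$. Such complements form an affine space, so the fibres of $\overline{B}\rightarrow\Lambda$ are finite. By Zariski's main theorem $\overline{B}\cong\Lambda$. Let $\mathcal{U}$ be the tautological subbundle on $\overline{B}$. Then $\PP(\mathcal{U})\rightarrow X$ is a birational morphism of smooth projective varieties. The source has Picard number two, and $D$ and $H$ are numerically independent on $X$. Hence no divisor is contracted, and the morphism is an isomorphism.

It remains to bound $d$. Let $h$ be the pull back to $X$ of the hyperplane class of the base $\Lambda$, and write $c_1(\mathcal{U}^*)=mh$. Then
$$h^{b+1}=0,\qquad h^bH^f=1,\qquad h^{b-1}H^{f+1}=m.$$
The map $p$ sends the fibre of $\mathcal{U}$ over a general point $y\in\Lambda$ onto the line $y$. So it induces a nonzero homomorphism $\mathcal{U}\rightarrow\OO_\Lambda(-1)$, that is, a nonzero section of $\OO_X(H-h)$. Its divisor $\Delta$ is the scheme-theoretic intersection $X\cap\PP(\ker p)$. Since $\dim\PP(\ker p)=N-b-1$, we obtain a closed embedding
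$$i:\Delta\hookrightarrow\PP^{2n-b-1}.$$
It is a regular embedding of codimension $f$, because $\Delta$ is a Cartier divisor on a smooth variety. By the relative Euler sequence, the total Chern class of its normal bundle $\mathcal{N}_\Delta$ is
$$c(\mathcal{N}_\Delta)=\frac{(1+H)^{2n-b}(1+H-h)}{(1+h)^{b+1}\,c(\mathcal{U}(H))}.$$
Modulo $h^2$ we have $c(\mathcal{U}(H))=(1+H)^{f+1}-mh(1+H)^f$, and therefore
\begin{equation}\label{chern}
c(\mathcal{N}_\Delta)=(1+H)^n+h\big((m-1)(1+H)^{n-1}-(b+1)(1+H)^n\big)\pmod{h^2}.
\end{equation}

Consider the $f$-dimensional class $\alpha=h^{b-1}\cap[\Delta]$. It satisfies
$$H^f\alpha=m-1,\qquad hH^{f-1}\alpha=1,\qquad h^2\alpha=0.$$
The self-intersection formula \cite[Corollary 6.3]{Ful} reads $i^*i_*\alpha=c_f(\mathcal{N}_\Delta)\cap\alpha$. Taking degrees and using \eqref{chern}, we get
$$(m-1)\deg\Delta=(m-1)\left(\binom{n}{f}+\binom{n-1}{f-1}\right)-(b+1)\binom{n}{f-1}.$$
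Thus $m-1$ divides the positive integer $(b+1)\binom{n}{f-1}=n\binom{n-1}{b}$, and so $m\leq n2^n$. Finally, the sequence $h^jH^{n-j}$, $0\leq j\leq b$, is positive and log-concave by the Khovanskii--Teissier inequalities. Its last two terms are $m$ and $1$. Hence $d\leq m^b\leq(n2^n)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the given subgroup, and take the $G$-fibration of Proposition \ref{fibre}. Its fibres have degree at most $\kappa=2^{n(n+2)2^nw}$. If $b=0$, then $d\leq\kappa$. If $b=1$, then Corollary \ref{base} and Proposition \ref{pencil} give $d\leq(2\kappa+1)^n\leq(4\kappa)^n$. If $b\geq2$, then $d\leq(n2^n)^n$ by Theorem \ref{scroll}. In all cases
$$d\leq2^{n^2(n+3)2^nw}=C_n^w.$$
This proves (2). If $G\cong\Ga$, the orbits are parametrized by polynomials of degree at most $r\leq N$. So $w\leq2n$, and (1) follows.
\end{proof}

\section{Automorphisms and vector bundles}\label{S6}
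We end with the two applications stated in the introduction.

\begin{corollary}\label{cor-aut}
Let $X\subset\PP^N$ be a smooth, nondegenerate and linearly normal variety of dimension $n$ and degree $d$, with $N\leq2n$. Let $\Gamma$ be a connected linear algebraic group acting faithfully on $X$. If $d>C_n^{2n}$, then $\Gamma$ is a torus. If $X$ is not rationally connected, then $\Gamma$ is trivial.
\end{corollary}
\begin{proof}
Every morphism from $\Gamma$ to an abelian variety is constant, so $\Gamma$ preserves the isomorphism class of $\OO_X(H)$. It therefore acts on the complete linear system $|H|$, and $\Gamma\subset\Lin(X)$ by linear normality. If $d>C_n^{2n}$, then $\Gamma$ does not contain $\Ga$ by Theorem \ref{main}, so it is a torus. The second statement follows from Theorem \ref{rc}.
\end{proof}

Recall that a vector bundle $\mathcal{E}$ is very ample if the tautological line bundle $\OO(1)$ on $\PP(\mathcal{E}^*)$ is very ample.

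\begin{corollary}\label{cor-simple}
Let $\mathcal{E}$ be a very ample vector bundle of rank $s\geq2$ on a smooth projective variety $B$ of dimension $b\geq1$, with $h^0(\mathcal{E})\leq2b+2s-1$. If $\mathcal{E}$ has a nonscalar endomorphism, then $B\cong\PP^b$.
\end{corollary}
\begin{proof}
The variety $X=\PP(\mathcal{E}^*)$ has dimension $n=b+s-1$, and $H^0(\mathcal{E})$ embeds it in $\PP^N$ with $N\leq2n$. The group $\Aut(\mathcal{E})/\mathbb{C}^*$ has positive dimension. It acts faithfully on $X$ by projective transformations which preserve each fibre over $B$. So $X\rightarrow B$ is a $G$-fibration for some $G$ isomorphic to $\Ga$ or $\Gm$. If $b=1$, then $B\cong\PP^1$ by Corollary \ref{base}. If $b\geq2$, Theorem \ref{scroll} gives a projective bundle structure $X\rightarrow\PP^b$ with the same general fibres as $X\rightarrow B$. The two morphisms have connected fibres and contract the same ray of curves, so $B\cong\PP^b$.
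\end{proof}

\begin{remark}
For $s=2$ the bound on $h^0(\mathcal{E})$ is optimal. On a smooth hypersurface $B\subset\PP^{b+1}$ of degree at least three, the bundle $\OO_B(1)^{\oplus2}$ is very ample and has $2b+4$ sections. This is again the example \eqref{example}.
\end{remark}

\end{document}
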